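# Effective recurrence with positive frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under a measure-preserving transformation, almost every point of a set returns to it with positive frequency. We determine which Martin-Löf random points do so for all $\Pi^0_1$ sets and all computable aperiodic automorphisms of Cantor space. They are the points that no computable isomorphism splits into two independent sequences, one of which computes the halting problem. Thus Chaitin's $\Omega$ has the property, while its join with any 2-random sequence does not. Both facts remain true for arbitrary computable measure-preserving transformations.

We also characterize Martin-Löf randomness and difference randomness by frequency of recurrence. Finally, we show that the multiple recurrence conjecture of Downey, Nandakumar and Nies is false, but holds for difference random points.

## 1 Introduction

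Let $T$ be a measure-preserving transformation (m.p.t.) of a probability space, and let $P$ be a measurable set. For $N\ge1$ put
$$A_N(x,P)=\frac1N\,\#\{k<N: T^kx\in P\},$$
and let $\underline d_T(x,P)$ and $\overline d_T(x,P)$ be the lower and upper limits as $N\to\infty$. The Poincaré Recurrence Theorem has a quantitative form: $\underline d_T(x,P)>0$ for almost every $x\in P$, whether or not $T$ is ergodic.

We ask which individual points satisfy this when $T$ is computable and $P$ is $\Pi^0_1$. Except in Section 4, the space is Cantor space $2^{\mathbb N}$ with Lebesgue measure $\lambda$, and *random* means Martin-Löf random.

### 1.1 Prior work

The closest known results are the following.

1. If $T$ is computable and ergodic and $P$ is $\Pi^0_1$, then $A_N(x,P)\to\lambda(P)$ at every random $x$ (Bienvenu et al. 2012; Franklin et al. 2012).
2. Without ergodicity, averages of computable functions converge at random points (V'yugin 1998), and this characterizes randomness (Franklin and Towsner 2014). For $\Pi^0_1$ sets, Miyabe et al. (2016) proved convergence at Oberwolfach random points. These results do not say that the limit is positive.
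3. Veltri (2026) began a systematic study of non-ergodic recurrence in sets containing the point. He proved that weakly 2-random points return to such $\Pi^0_1$ sets with positive frequency. He also showed that 1-generic points return at least once, and conjectured that random points do too.
4. A random point has positive lower Lebesgue density in every $\Pi^0_1$ set containing it if and only if it does not compute $\emptyset'$ (Bienvenu et al. 2014).

The last item suggests that Turing incompleteness should also be the exact condition for positive frequency. We will see that it is sufficient but not necessary.

For multiple recurrence, Downey et al. (2016, §6.2) made the following conjecture. If $T_1,\dots,T_k$ are commuting computable m.p.t.'s of a computable probability space and $x$ is a random point of a $\Pi^0_1$ set $P$, then $T_1^nx,\dots,T_k^nx\in P$ for some $n\ge1$. They proved it for shifts and observed that weak 2-randomness suffices in general.

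### 1.2 Main results

A **splitting** is a computable measure-preserving isomorphism $\Phi:2^{\mathbb N}\to2^{\mathbb N}\times2^{\mathbb N}$. If $x$ is random and $\Phi(x)=(a,z)$, we call $a$ a **half** of $x$. A half is **complete** if it computes $\emptyset'$. A **computable automorphism** is a computable m.p.t. with a computable inverse. It is **aperiodic** if its periodic points form a null set.

Our main theorem is the following.

**Theorem A.** *For a random point $x$, the following are equivalent.*

- *(a) $\underline d_T(x,P)>0$ for every aperiodic computable automorphism $T$ and every $\Pi^0_1$ set $P\ni x$.*
- *(b) $\overline d_T(x,P)>0$ for all such $T$ and $P$.*
- *(c) $x$ has no complete half.*

The reason for (c) is that frequency zero is a property of a whole orbit. A random point with frequency zero therefore computes $\emptyset'$ without using its position in the orbit. We show that infinitely many bits of that position can be split off as an independent coordinate. Conversely, such spare bits can serve as a clock for a system in which the frequency is zero.

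Call $x$ **frequently recurrent** if $\underline d_T(x,P)>0$ for every computable m.p.t. $T$ whose iterates are defined at $x$ and every $\Pi^0_1$ set $P\ni x$ of positive measure. The next two theorems concern this full class of transformations.

**Theorem B.** *A random point that is not frequently recurrent computes $\emptyset'$. It also computes a function that is diagonally noncomputable relative to $\emptyset'$. Hence all difference random points and all random $\Delta^0_2$ points are frequently recurrent.*

In particular $\Omega$ is frequently recurrent, although it fails the density theorem in item 4. By Theorem A, the random point $\Omega\oplus Z$ is not frequently recurrent for any 2-random $Z$. Adjoining a highly random sequence can thus destroy the property.

**Theorem C.** *Let $x\in2^{\mathbb N}$ be arbitrary.*

- *(i) $x$ is random if and only if $\underline d_T(x,P)>0$ for every computable m.p.t. $T$ whose iterates are defined at $x$ and every $\Pi^0_1$ set $P\ni x$ of computable positive measure.*
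- *(ii) $x$ is difference random if and only if $x\oplus z$ is frequently recurrent for almost every $z$.*

Part (i) shows that no generic exceptions arise for frequency, in contrast with single returns. The frequently recurrent points therefore form a class strictly between the difference random and the random points. Table 1 collects these conclusions.

| Transformations | Sets containing the point | Points with positive lower frequency |
|---|---|---|
| All | $\Pi^0_1$ with computable positive measure | Exactly the random points |
| Aperiodic automorphisms | $\Pi^0_1$ with positive measure | Among random points, exactly those with no complete half |
| All | $\Pi^0_1$ with positive measure | Sufficient: difference random, or random and $\Delta^0_2$. Necessary: random with no complete half |

*Table 1: Conditions for recurrence with positive frequency. We do not obtain an exact condition in the last row.*

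**Theorem D.** *The conjecture of Downey, Nandakumar and Nies fails for two ergodic rotations of the circle. It holds in every computable probability space when "random" is replaced by "difference random."*

### 1.3 Organization

Section 2 treats sets with computable measure and proves Theorem C(i). Section 3 treats arbitrary $\Pi^0_1$ sets and proves Theorems A, B and C(ii). Section 4 proves Theorem D. Appendix A fixes our conventions on computable maps and states the standard facts (F1)–(F7) that we use.

### 1.4 Notation

We write $\neg P$ for the complement of $P$, $[\sigma]$ for the cylinder of a string $\sigma$, and $x\upharpoonright n$ for the first $n$ bits of $x$. The set of strings of length $n$ is $2^n$, and the set of random points is $\mathcal R$. The product measure on $2^{\mathbb N}\times2^{\mathbb N}$ is also written $\lambda$. The section of a set $E$ of pairs is $E^a=\{z:(a,z)\in E\}$.

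A **difference test** consists of a $\Pi^0_1$ set $Q$ and uniformly $\Sigma^0_1$ sets $V_m$ with $\lambda(Q\cap V_m)\le2^{-m}$. It captures the points of $Q\cap\bigcap_mV_m$. A point is **difference random** if no difference test captures it.

## 2 Frequency of recurrence in $\Pi^0_1$ sets with computable measure

### 2.1 Recurrence for random points

All our positive results on frequency start from one classical estimate.

**Lemma 2.1.** *Let $T$ be an m.p.t., $P$ a measurable set and $\varepsilon>0$. Let $V$ be the set of $y$ such that $A_N(y,P)<\varepsilon$ for some $N$. Then $\lambda(P\cap V)\le\varepsilon$.*

*Proof.* Apply (F7) to $f=\varepsilon-1_P$. This gives $\varepsilon\lambda(V)-\lambda(P\cap V)\ge0$. ∎

For computable $T$ and a $\Pi^0_1$ set $P$, define
$$V_m=\{y: A_N(y,P)<2^{-m}\text{ for some }N\}.\tag{1}$$
These sets are uniformly $\Sigma^0_1$, because membership is witnessed by finitely many iterates lying in $\neg P$. By Lemma 2.1, they form a difference test with $P$. If $\underline d_T(x,P)=0$, then every point on the orbit of $x$ has lower frequency zero and so lies in every $V_m$.

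**Theorem 2.2.** *If $x$ is random, $T$ is a computable m.p.t., and $P\ni x$ is $\Pi^0_1$ with computable measure, then $\underline d_T(x,P)>0$.*

*Proof.* Compute clopen sets $C_m\supseteq P$ with $\lambda(C_m\setminus P)\le2^{-m}$. Then $\lambda(C_m\cap V_m)\le2^{1-m}$. Hence $x\notin V_m$ for some $m$. ∎

### 2.2 Failing recurrence

In this subsection we identify sequences with points of $[0,1)$ by binary expansion. A *cell of level $\ell$* is an interval $[i2^{-\ell},(i+1)2^{-\ell})$. A *dyadic set* is a finite union of cells. A *dyadic permutation of level $\ell$* permutes the cells of that level by translations.

The next lemma is a form of the cyclic approximation of Lax (1971) and Alpern (1976).

**Lemma 2.3.** *Let $\pi$ be a dyadic permutation of level $\ell$, let $E$ be a nonempty $\pi$-invariant dyadic set, and let $\delta>0$ be rational. We can compute a $\pi$-invariant dyadic set $E'\supseteq E$ and a dyadic permutation $\pi'$ of some level $q>\ell$ such that:*

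- *(a) $\lambda(E'\setminus E)\le\delta$, $\pi'=\pi$ outside $E'$, and the level-$q$ cells of $E'$ form one cycle of $\pi'$;*
- *(b) $|\pi'y-\pi y|\le\delta$ for all $y$;*
- *(c) outside a set of measure at most $\delta$, the points $\pi'y$ and $\pi y$ lie in the same cell of level $\ell$.*

*Proof.* Choose $p\ge\ell$ so that $E$ is a union of level-$p$ cells and $2^{1-p}\le\delta$. Choose $q>p$ with $2^{p+1-q}\le\delta$. Form $E'$ by adding to $E$ the leftmost level-$q$ subcell of every level-$p$ cell. This set is $\pi$-invariant, and $\lambda(E'\setminus E)\le2^{p-q}$.

List the level-$q$ cells of $E'$ from left to right as $c_1,c_2,\dots$. Consecutive cells differ by a translation of length at most $2^{-p}$. Examine the pairs $(c_1,c_2),(c_3,c_4),\dots$ and then the pairs $(c_2,c_3),(c_4,c_5),\dots$. Whenever the two cells lie in different cycles of the current permutation, compose it on the left with their transposition. This merges the two cycles, so the final permutation $\pi'$ satisfies (a).

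The total correction is a product of two involutions, each moving points by at most $2^{-p}$. This gives (b). Fewer than $2^p$ of the pairs meet two different level-$p$ cells. So the correction changes the level-$p$ cell on a set of measure at most $2^{p+1-q}$, which gives (c). ∎

**Theorem 2.4.** *If $x$ is Schnorr random but not random, there are a computable m.p.t. $T$ and a clopen set $P\ni x$ with $\underline d_T(x,P)=0$.*

*Proof.*

*Step 1: The plan.* We obtain $T$ as a limit of periodic maps. When a test reveals part of a cycle, we splice that cycle into a much longer one lying mostly outside $P$. Cycles keep their length while we wait, so a sufficiently high level of the test makes this affordable. The idea of waiting on short cycles and leaving through thin connections comes from Franklin and Towsner (2014).

*Step 2: The data.* Let $P$ be whichever of $[0,1/2)$ and $[1/2,1)$ contains $x$. Let $(U_m)$ be a Martin-Löf test capturing $x$.

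At stage $s$ we have a dyadic permutation $T_s$ of level $\ell_s\ge1$ and a partition of $[0,1)$ into $T_s$-invariant dyadic sets. One set is the *reservoir*, which is disjoint from $P$ and on which $T_s$ is the identity. The others are *regions* $Z_0,Z_1,\dots$, which can only shrink once created. At its creation, $Z_i$ receives a period $L_i$, a rank $r_i$, and an index $m_i$ chosen so that
$$2^{r_i+1}L_i2^{-m_i}\le2^{-i-3}.$$
The map $T_s^{L_i}$ will always be the identity on $Z_i$. Let $K_s$ be the largest period assigned before stage $s$. We start with $T_0=\mathrm{id}$, $Z_0=P$, $L_0=1$ and $r_0=0$.

*Step 3: The construction.* At each stage consider at most one pair $(i,\sigma)$, where $Z_i$ exists and the cell $\sigma$ has been enumerated into $U_{m_i}$. Arrange that each such pair is eventually considered. If there is no pair, or if $\sigma\cap Z_i=\emptyset$, change nothing. Otherwise let
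$$B=\bigcup_{k<L_i}T_s^k(\sigma\cap Z_i).$$
Choose a dyadic subset $C$ of the reservoir with $\lambda(C)=2^{r_i+1}\lambda(B)$. Apply Lemma 2.3 to $\pi=T_s$ and $E=B\cup C$, with
$$\delta_s=\min\{\lambda(B),\,2^{-s-4}/K_s\}.$$
Put $T_{s+1}=\pi'$. Remove $E'$ from the reservoir and the old regions. Make it a new region, with rank $r_i+1$ and with period equal to the length of its cycle. We have
$$\lambda(E'\cap P)\le2\lambda(B)\le2^{-r_i}\lambda(E').\tag{2}$$

The reservoir never runs out. For fixed $i$, the sets $\sigma\cap Z_i$ used at different stages are disjoint subsets of $U_{m_i}$. So the sets $C$ have total measure at most $\sum_i2^{-i-3}=1/4$. The sets $E'\setminus E$ have total measure at most $1/8$.

*Step 4: The limit.* By Lemma 2.3(b), the maps $T_s$ converge uniformly, at a computable rate, to a map $T$. Integrating continuous functions shows that $T$ preserves $\lambda$. We can compute $Ty$ from any non-dyadic $y$, and $Ty$ is non-dyadic for almost every $y$. Thus $T$ is a computable m.p.t.

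Since $x$ is Kurtz random, all its iterates are defined and non-dyadic. Each $T_s$ is continuous at these iterates. Uniform convergence and induction on $k$ then give $T_s^kx\to T^kx$ for every $k$.

*Step 5: The orbit of $x$.* If nothing changes at stage $s$, put $F_s=\emptyset$. Otherwise let $F_s$ consist of $E'\setminus E$ and all $y$ such that $T_{s+1}^ky$ and $T_s^ky$ lie in different level-$\ell_s$ cells for some $k\le K_s$. For the least such $k$, the point $T_{s+1}^{k-1}y$ lies in the exceptional set of Lemma 2.3(c). Hence
$$\lambda(F_s)\le(K_s+1)\delta_s\le2^{-s}.$$
The $F_s$ form a computable sequence of dyadic sets, so by (F1) only finitely many contain $x$.

The point $x$ is never in the reservoir. It eventually leaves each region $Z_i$ that it enters, because $x\in U_{m_i}$. At all sufficiently late moves it lies in $B$, so its rank increases by one. Its rank therefore tends to infinity.

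Suppose that at a late stage $s$ it enters a region of rank $r$ and period $L$. By (2), at most $2^{1-r}L$ of its first $L$ iterates under $T_{s+1}$ lie in $P$. We have $L\le K_t$ and $x\notin F_t$ for all $t>s$. So each of these iterates stays on the same side of $1/2$ under every later $T_t$, and hence under $T$. Thus $A_L(x,P)\le2^{1-r}$. Since $A_L(x,P)\ge1/L$, these periods are unbounded, and $\underline d_T(x,P)=0$. ∎

### 2.3 Characterizing Martin-Löf randomness

*Proof of Theorem C(i).* One direction is Theorem 2.2. Suppose $x$ is not random. If it is Schnorr random, apply Theorem 2.4.

If $x$ is weakly 1-generic, take the shift and $P=[x\upharpoonright1]$. The sets (1) are dense and $\Sigma^0_1$, so they all contain $x$. Since $A_N(x,P)\ge1/N$, this forces $\underline d_T(x,P)=0$.

In the remaining case we use Veltri (2026, §3.3). His theorem states that if $x$ is neither Schnorr random nor weakly 1-generic, then some total computable m.p.t. never returns $x$ to some $\Pi^0_1$ set $P\ni x$ of computable positive measure. ∎

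## 3 Frequency of recurrence in $\Pi^0_1$ sets

### 3.1 Recurrence for incomplete and for $\Delta^0_2$ random points

*Proof of Theorem B.* Let $x\in P$ be random with $\underline d_T(x,P)=0$. The difference test (1) captures $x$, so $x\ge_T\emptyset'$ by (F3). It remains to compute the diagonally noncomputable function.

*Step 1: The iterates of $x$ are distinct.* Suppose $T^{i+p}x=T^ix$, where $p\ge1$ and $i$ is least. Then $i>0$, since otherwise $\underline d_T(x,P)\ge1/p$. The $\Pi^0_1$ set $F=\{y:T^py=y\}$ is contained in $T^{-1}F$ and has the same measure. The random point $T^{i-1}x$ lies in $T^{-1}F\setminus F$. Intersecting $T^{-1}F$ with a small cylinder around this point places it in a null $\Pi^0_1$ set, which is impossible.

*Step 2: Computing $\emptyset'$ from the iterates.* We find Turing functionals $\Gamma_L$, uniformly in $L\ge1$, such that
$$\Gamma_L(T^kx)=\emptyset'\qquad\text{for all }k<L.\tag{3}$$
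The test used here adapts the argument behind (F3).

Let $(P_s)$ be a computable decreasing sequence of clopen sets with intersection $P$. Put
$$B_{m,s}=\{y\in P_s:A_N(y,P_s)<2^{1-m}\text{ for some }N\}.$$
By Lemma 2.1, $\lambda(B_{m,s})\le2^{1-m}$. Let $B_m=B_{m,s}$ if $m$ enters $\emptyset'$ at stage $s$, and let $B_m=\emptyset$ if it never enters. By (F1), there is $m_0$ such that $x\notin B_m$ for all $m\ge m_0$.

Let $\tau_{L,m}(y)$ be the least $s$ such that $A_N(y,P_s)<2^{-m}$ for some $N$ with $2^mL\le N\le s$. This is partial computable in $y$. It is defined at $y=T^kx$, because $\underline d_T(y,P)=0$.

Suppose $k<L$ and $\tau_{L,m}(T^kx)\le s$, witnessed by $N$. The number of visits to $P_s$ among the first $N+k$ iterates of $x$ is less than $k+2^{-m}N\le2^{1-m}N$. Hence $x\in B_{m,s}$.

It follows that any $m\ge m_0$ belonging to $\emptyset'$ enters before stage $\tau_{L,m}(T^kx)$. So we may let $\Gamma_L(y)(m)=\emptyset'_{\tau_{L,m}(y)}(m)$ for $m\ge m_0$, and supply the first $m_0$ values as constants. This proves (3).

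*Step 3: Diagonalizing.* Given $e$, put $L=2^e$. By Step 1, $x$ computes a code $f(e)$ for pairwise incompatible strings $\sigma_0,\dots,\sigma_{L-1}$ with $T^kx\in[\sigma_k]$.

Define a partial computable function $\Delta_e(y)$ as follows. Run the $e$th oracle machine on input $e$ with oracle $\Gamma_L(y)$. If the output codes pairwise incompatible strings $\rho_0,\dots,\rho_{L-1}$ and $y\in[\rho_k]$, return $k$. The sets
$$E_e=\{y:\Delta_e(T^ky)=k\text{ for all }k<L\}$$
are uniformly $\Sigma^0_1$.

If $y\in T^{-i}E_e\cap T^{-j}E_e$ with $i<j<L$, then $\Delta_e(T^jy)$ equals both $j-i$ and $0$. So these $L$ preimages are disjoint, and $\lambda(E_e)\le2^{-e}$.

If $f(e)=\varphi_e^{\emptyset'}(e)$, then $x\in E_e$ by (3). By (F1), this happens for only finitely many $e$. A finite modification of $f$ is therefore diagonally noncomputable relative to $\emptyset'$. No $\Delta^0_2$ set computes such a function, and no difference random point computes $\emptyset'$. ∎

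### 3.2 Splitting along orbits

Fix an aperiodic computable automorphism $T$. It restricts to a bijection of $\mathcal R$ with no periodic points.

Call $C\subseteq\mathcal R$ *decidable* if some Turing functional computes its indicator function on $\mathcal R$. Decidable sets are uniformly closed under Boolean operations and under $T^{\pm1}$. A *piecewise power* is a bijection $y\mapsto T^{n(y)}y$ between decidable sets that is computable and has a computable inverse. Piecewise powers preserve measure.

The next two proofs effectivize the matching technique familiar from Dye's theorem (Dye 1959). The additional requirement is that the quotient coordinate be computable, even when $T$ is not ergodic.

**Lemma 3.1.** *Given a decidable set $C$, we can uniformly find a decidable set $C'\subseteq C$ and a piecewise power from $C'$ onto $C\setminus C'$.*

*Proof.* Enumerate all pairs $(\sigma_i,n_i)$ consisting of a string and a positive integer. Starting from $C_0=C$, put
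$$E_i=\{y\in C_i\cap[\sigma_i]:T^{n_i}y\in C_i\setminus[\sigma_i]\},\qquad C_{i+1}=C_i\setminus(E_i\cup T^{n_i}E_i).$$
The sets $E_i$ and $T^{n_i}E_i$, over all $i$, are pairwise disjoint.

Let $C_\infty=\bigcap_iC_i$. Suppose that $y$ and $T^ny$ both lie in $C_\infty$, with $n\ge1$. They are distinct, so for some $i$ we have $n_i=n$, $y\in[\sigma_i]$ and $T^ny\notin[\sigma_i]$. But then $y\in E_i$, a contradiction. Thus the translates of $C_\infty$ are pairwise disjoint, and $C_\infty$ is null.

Since $C_\infty$ is the set of random points of a $\Pi^0_1$ set, it is empty. Every point of $C$ is therefore removed at a stage that we can wait for. Take $C'=\bigcup_iE_i$ and the map that equals $T^{n_i}$ on $E_i$. ∎

**Theorem 3.2.** *There is a splitting $\Phi$ with the following property. If $y$ is random, $\Phi(y)=(a,z)$, and $z'$ differs from $z$ in finitely many bits, then $\Phi^{-1}(a,z')=T^ny$ for some $n\in\mathbb Z$.*

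*Proof.*

*Step 1: Repeated matching.* We construct decidable sets $D_0\supseteq D_1\supseteq\cdots$ and piecewise powers $\psi_w$ with domain $D_j$, for $w\in2^j$. For each $j$, the images of these $2^j$ maps will partition $\mathcal R$. Start with $D_0=\mathcal R$ and the identity map.

Given the data for $j$, define the *type* of $u\in D_j$ to be the finite table
$$\alpha_j(u)=\big(\psi_w(u)\upharpoonright j\big)_{w\in2^j}.$$
There are finitely many possible types, and the points of each type form a decidable set. Apply Lemma 3.1 to each of these sets. This gives $D_{j+1}\subseteq D_j$ and a piecewise power $\phi_j:D_{j+1}\to D_j\setminus D_{j+1}$ such that
$$\alpha_j(\phi_ju)=\alpha_j(u)\qquad(u\in D_{j+1}).\tag{4}$$
For $w\in2^j$, let $\psi_{w0}$ be the restriction of $\psi_w$ to $D_{j+1}$, and let $\psi_{w1}=\psi_w\circ\phi_j$.

*Step 2: Defining coordinates.* For each $j$, a random point has a unique representation $y=\psi_w(y_j)$ with $w\in2^j$ and $y_j\in D_j$. Here $y_j$ is either $y_{j+1}$ or $\phi_jy_{j+1}$, and the string for $j+1$ extends the string for $j$. Let $v(y)\in2^{\mathbb N}$ be the union of these strings, and put
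$$b(y)=\big(\alpha_j(y_j)\big)_{j\in\mathbb N}.$$
Both sequences are computable from $y$.

By (4), $\alpha_j(y_j)=\alpha_j(y_{j+1})$. This table can be read from the entries of $\alpha_{j+1}(y_{j+1})$ indexed by strings ending in $0$. So $y_j$ determines the entries $b_0(y),\dots,b_j(y)$. It also determines all later $y_i$, and hence all of $b(y)$.

*Step 3: The coordinates give an isomorphism.* The maps $\psi_w$ preserve measure and have disjoint images. Therefore $v(y)\upharpoonright j$ is uniformly distributed and independent of $y_j$, and so of $b(y)$. It follows that $\Theta(y)=(b(y),v(y))$ has distribution $\nu\times\lambda$. Here $\nu$ is a computable measure on a computable product of finite sets.

The string $y\upharpoonright j$ is the entry of $b_j(y)$ indexed by $v(y)\upharpoonright j$. Thus $\Theta$ has a computable left inverse. Since $\nu\times\lambda$ is the image of $\lambda$ under $\Theta$, this is also a right inverse almost everywhere. So $\Theta$ is a computable isomorphism.

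*Step 4: Changing finitely many bits.* Suppose $v'$ agrees with $v(y)$ from position $j$ on. The point $y'=\psi_{v'\upharpoonright j}(y_j)$ lies on the orbit of $y$ and satisfies $y'_j=y_j$. By Step 2, $\Theta(y')=(b(y),v')$.

Finally, write $v(y)=v^*\oplus z$. The distribution of $(b(y),v^*)$ is computable and has no atoms. By (F6), a computable isomorphism converts this pair into a $\lambda$-distributed sequence $a$. Set $\Phi(y)=(a,z)$. ∎

### 3.3 Recurrence for points with no complete half

**Theorem 3.3.** *Let $T$ be an aperiodic computable automorphism, and let $\Phi$ be as in Theorem 3.2. Let $x$ be random, with $\Phi(x)=(a,z)$. If $\underline d_T(x,P)=0$ for some $\Pi^0_1$ set $P\ni x$, then $a\ge_T\emptyset'$.*

*Proof.* Use $\Phi$ to regard $P$ and the sets $V_m$ of (1) as sets of pairs. By (F2), $a$ is random and $z$ is random relative to $a$. The section $P^a$ is $\Pi^0_1(a)$ and contains $z$, so it has positive measure. Fix a rational $\delta$ with $0<\delta\le\lambda(P^a)$.

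The whole two-sided orbit of $x$ lies in each $V_m$. By Theorem 3.2, the $\Sigma^0_1(a)$ set $V_m^a$ therefore contains every finite modification of $z$. By (F4), $\lambda(V_m^a)=1$.

Define
$$Q=\{b:\lambda(P^b)\ge\delta\},\qquad W_m=\{b:\lambda(V_m^b)>1-\delta/2\}.$$
The set $Q$ is $\Pi^0_1$, the sets $W_m$ are uniformly $\Sigma^0_1$, and all of them contain $a$. If $b\in Q\cap W_m$, then $\lambda(P^b\cap V_m^b)>\delta/2$. By Fubini's theorem and Lemma 2.1,
$$\lambda(Q\cap W_m)\le\frac2\delta\,\lambda(P\cap V_m)\le\frac{2^{1-m}}\delta.$$
After a shift of indices, this is a difference test capturing $a$. Since $a$ is random, (F3) gives $a\ge_T\emptyset'$. ∎

### 3.4 Failing recurrence

**Theorem 3.4.** *Suppose $a$ is not difference random. There are an aperiodic computable automorphism $S$ of $2^{\mathbb N}\times2^{\mathbb N}$ and a $\Pi^0_1$ set $Q\ni a$ of positive measure with the following property. For every $z$ that is not eventually constant, all iterates of $S$ are defined at $(a,z)$, and*
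$$\overline d_S\big((a,z),\,Q\times2^{\mathbb N}\big)=0.$$

*Proof.*

*Step 1: The plan.* We use cutting and stacking, with the second coordinate recording position in a column. A column will contain at most one distinct point of the current approximation to $Q$. Whenever that point enters a new level of a difference test, we stack its column with a column avoiding $Q$. This halves its frequency. If the point later leaves $Q$, its columns become available again. The difference test thus bounds the space in use at each stage, although the total space ever requested may be infinite.

*Step 2: Preparing the test.* Choose a difference test $(Q,(V_m))$ capturing $a$, with $Q\subseteq[a\upharpoonright2]$ and $\lambda(Q)>0$. If $a$ is random, positivity is automatic. Otherwise use a Martin-Löf test and $Q=[a\upharpoonright2]$.

Take computable clopen approximations $Q_s\downarrow Q$ and $V_{m,t}\uparrow V_m$, with $Q_0=[a\upharpoonright2]$ and $V_{m,0}=\emptyset$. For $m\ge1$, let $W_{m,s}=V_{2m+3,t}$, where $t\le s$ is largest such that
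$$\lambda(Q_s\cap V_{2m+3,t})<2^{-2m-2}.$$
The sets $W_{m,s}$ increase with $s$. Their union is $V_{2m+3}$, because $\lambda(Q\cap V_{2m+3})\le2^{-2m-3}$. In particular, $a\in W_{m,s}$ for all large $s$.

*Step 3: Columns.* We will compute involutions $\pi_0,\pi_1,\dots$ of $2^{\mathbb N}$. Each permutes the strings of some fixed length and leaves the remaining bits unchanged. For $i=\sum_ri_r2^r$ in binary, write
$$h_i=\pi_0^{i_0}\circ\pi_1^{i_1}\circ\cdots.$$
The *$s$-column of $b$* is the sequence $(h_i(b))_{i<2^s}$. Thus the $(s+1)$-column of $b$ is the $s$-column of $b$ followed by the $s$-column of $\pi_sb$.

We also compute functions $d_s:Q_s\to\mathbb N$ with clopen level sets, starting with $d_0=0$. They will satisfy the following conditions, which are trivial for $s=0$.

- (A) No $s$-column contains two distinct points of $Q_s$.
- (B) An $s$-column containing $y\in Q_s$ contains it exactly $2^{s-d_s(y)}$ times.
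- (C) If $y\in Q_s$ and $1\le m\le d_s(y)$, then $y\in W_{m,s}$.

*Step 4: The induction.* Let $O$ be the clopen set of $b$ whose $s$-column meets $Q_{s+1}$. By (A) and (B),
$$1_O(b)=\sum_{\substack{i<2^s\\ h_i(b)\in Q_{s+1}}}2^{d_s(h_i(b))-s}.$$
Each $h_i$ preserves measure. Integrating and using (C), we get
$$\lambda(O)=\int_{Q_{s+1}}2^{d_s}\,d\lambda\le\lambda(Q_0)+\sum_{m\ge1}2^{m-1}\lambda(Q_s\cap W_{m,s})\le\frac14+\frac18<\frac12.$$

Let
$$Y=\{y\in Q_{s+1}:y\in W_{d_s(y)+1,\,s+1}\},$$
and let $O'\subseteq O$ be the set of $b$ whose $s$-column meets $Y$. Since $\lambda(O)<1/2$, we can choose $\pi_s$ to exchange $O'$ with a clopen subset of $\neg O$ and fix all other points. Put $d_{s+1}=d_s+1_Y$ on $Q_{s+1}$.

There are two kinds of new columns. If $\pi_sb=b$, the new column consists of two copies of an old column that avoids $Y$, so multiplicities double. Otherwise it consists of one old column meeting $Y$ and one avoiding $Q_{s+1}$, so the multiplicity of its point of $Y$ is unchanged. This proves (A) and (B) for $s+1$. Condition (C) follows from the definition of $Y$.

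We also have $d_s(a)\to\infty$. Indeed, if $d_s(a)$ were eventually equal to $d$, then $a$ would enter $W_{d+1,s+1}$ and hence $Y$ at a late stage.

*Step 5: The transformation.* Define
$$S(y,\,1^r0u)=\big(\pi_r\pi_{r-1}\cdots\pi_0(y),\ 0^r1u\big).$$
This is a computable m.p.t. Its inverse sends $(y,0^r1u)$ to $(\pi_0\cdots\pi_r(y),1^r0u)$. It is aperiodic because it acts as the odometer on the second coordinate. All its iterates are defined when that coordinate is not eventually constant.

For $i<2^t$, let $\bar\imath$ be the $t$-bit binary expansion of $i$, with the least significant bit first. If $i<2^t-1$ and $\bar\imath$ begins with $1^r0$, then $h_{i+1}h_i^{-1}=\pi_r\cdots\pi_0$. Consequently
$$S\big(h_i(b),\,\bar\imath u\big)=\big(h_{i+1}(b),\,\overline{i+1}\,u\big).\tag{5}$$

*Step 6: The frequency.* Fix $s$ and $N$. Since $z$ has infinitely many zeros, we can choose $t\ge s$ so that $z\upharpoonright t=\bar\imath$ with $i+N\le2^t$. By (5), the first coordinates of the first $N$ iterates of $(a,z)$ are consecutive entries of the $t$-column of $h_i^{-1}(a)$.

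This column contains $a$, so by (A) it contains no other point of $Q$. It is a concatenation of $s$-columns, and our $N$ entries meet at most $N2^{-s}+2$ of them. By (B), each contains $a$ at most $2^{s-d_s(a)}$ times. Letting $N\to\infty$ gives
$$\overline d_S\big((a,z),\,Q\times2^{\mathbb N}\big)\le2^{-d_s(a)}.$$
The right side tends to zero as $s\to\infty$. ∎

### 3.5 The characterizations

*Proof of Theorem A.* The implication (a) ⇒ (b) is immediate, and (c) ⇒ (a) follows from Theorem 3.3.

For (b) ⇒ (c), suppose that $\Phi$ is a splitting with $\Phi(x)=(a,z)$ and $a\ge_T\emptyset'$. By (F3), $a$ is not difference random. The sequence $z$ is random, so it is not eventually constant. Take $S$ and $Q$ from Theorem 3.4. Then $T=\Phi^{-1}S\Phi$ is an aperiodic computable automorphism, and $P=\Phi^{-1}(Q\times2^{\mathbb N})$ is a $\Pi^0_1$ set containing $x$ with $\overline d_T(x,P)=0$. ∎

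*Proof of Theorem C(ii).* Suppose $x$ is difference random. By (F2), (F3) and (F5), the point $x\oplus z$ is random and does not compute $\emptyset'$ for almost every $z$. Theorem B shows that it is frequently recurrent.

If $x$ is not difference random, apply Theorem 3.4 with $a=x$. It shows that $x\oplus z$ is not frequently recurrent whenever $z$ is not eventually constant. ∎

Theorem A also determines the computational power needed to produce an exception.

**Corollary 3.5.** *A set $D$ computes a random point that fails condition (a) of Theorem A if and only if $D$ computes both $\emptyset'$ and a 2-random sequence.*

*Proof.* If $x\le_TD$ is such a point, then $\Phi(x)=(a,z)$ with $a\ge_T\emptyset'$ for some splitting $\Phi$. Both coordinates are computable from $D$. By (F2), $z$ is random relative to $a$, and hence 2-random.

Conversely, suppose $D$ computes $\emptyset'$ and a 2-random sequence $Z$. Then $\Omega\oplus Z$ is random by (F2), is computable from $D$, and has the complete half $\Omega$. ∎

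### 3.6 Discussion

Aperiodicity and invertibility enter through Lemma 3.1. Without aperiodicity, we cannot decide whether a point will ever be matched. Without invertibility, the matching need not preserve measure. Theorem B avoids both hypotheses but gives less information, which leaves two questions.

**Question 3.6.** Is there a random point with no complete half that is not frequently recurrent?

**Question 3.7.** Does every random point that is not frequently recurrent compute a 2-random sequence?

## 4 Multiple recurrence in $\Pi^0_1$ sets

The two results of this section prove Theorem D. Difference tests are defined in any computable probability space just as in Section 1.4.

### 4.1 Recurrence for difference random points

We use the multidimensional Szemerédi theorem (Furstenberg and Katznelson 1978). For all $k$ and $m$ there is $N$ such that every subset of $\{0,\dots,N-1\}^k$ of density at least $2^{-m}$ contains a *corner*
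$$\{v,\ v+ne_1,\ \dots,\ v+ne_k\},\qquad n\ge1.$$
A suitable $N=N(m)$ can be found by finite search.

**Theorem 4.1.** *Let $T_1,\dots,T_k$ be commuting computable m.p.t.'s of a computable probability space $(X,\mu)$. Let $P$ be $\Pi^0_1$, and let $x\in P$ be a difference random point in their domains. Then $T_1^nx,\dots,T_k^nx\in P$ for some $n\ge1$.*

*Proof.* Consider the uniformly $\Sigma^0_1$ sets
$$G_m=\bigcap_{1\le n<N(m)}\ \bigcup_{i=1}^kT_i^{-n}(\neg P).$$
For almost every $y$, the set
$$\{v\in\{0,\dots,N(m)-1\}^k:T_1^{v_1}\cdots T_k^{v_k}y\in P\cap G_m\}$$
contains no corner, by the definition of $G_m$. Its density is therefore less than $2^{-m}$. Integrating over $y$ gives $\mu(P\cap G_m)\le2^{-m}$.

So $P$ and the $G_m$ form a difference test. Hence $x\notin G_m$ for some $m$, which is the conclusion. ∎

### 4.2 Failing recurrence

Westrick (2016) proved multiple recurrence at random points for computable irrational rotations, provided that the direction of rotation may be chosen. The following elementary example uses both directions at once.

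**Theorem 4.2.** *Let $\alpha$ be a computable irrational, and let $T_1y=y+\alpha$ and $T_2y=y-\alpha$ on $\mathbb R/\mathbb Z$. There are a $\Pi^0_1$ set $P$ of positive measure and a random $x\in P$ such that no $n\ge1$ satisfies $T_1^nx,T_2^nx\in P$.*

*Proof.* Take $x=\Omega/4$ and $P=[x,1/3]$. The real $x$ is random and left-c.e., so $P$ is $\Pi^0_1$.

If both iterates lie in $P$, then $n\alpha\equiv u$ and $-n\alpha\equiv v\pmod1$ for some $u,v\in[0,1/3]$. Thus $u+v$ is an integer, which forces $u=v=0$. This contradicts the irrationality of $\alpha$. ∎

### 4.3 Discussion

The point $\Omega/4$ is frequently recurrent by Theorem B, so positive frequency of single returns does not guarantee multiple recurrence.

Theorem 4.1 is optimal among hypotheses that pass downward under Turing reducibility between random points. Indeed, every random point that is not difference random computes $\Omega/4$. This does not settle the matter for individual points.

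**Question 4.3.** Which Turing complete random points satisfy the conclusion of Theorem 4.1 for all commuting computable m.p.t.'s and all $\Pi^0_1$ sets containing them?

## Appendix A: Background

### A.1 Computable measure-preserving maps

Between spaces of sequences with computable measures, a *computable measure-preserving map* is a Turing functional that is total almost everywhere and carries one measure to the other. It is defined at every Kurtz random point, and it preserves both Kurtz randomness and randomness.

On Cantor space this agrees with the definition in Veltri (2026). Each transformation in his sense is a restriction of such a functional. Conversely, restricting a functional to the points where all its iterates are defined gives a transformation in his sense.

The preimage of a $\Sigma^0_1$ or $\Pi^0_1$ set agrees, on the domain of the map, with a set of the same complexity. This is uniform, and we make the replacement without comment. It changes neither measures nor the membership of points in the domain.

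A *computable isomorphism* is a computable measure-preserving map with a computable inverse almost everywhere. Two computable maps that agree almost everywhere agree at every random point, since every cylinder containing a random point has positive measure. An isomorphism therefore restricts to a bijection between the random points of the two spaces.

If $T$ is aperiodic, each set $\{y:T^py=y\}$ with $p\ge1$ is a null $\Pi^0_1$ set. Hence no random point is periodic.

### A.2 Standard facts

For (F1), (F2) and (F5), see Downey and Hirschfeldt (2010).

**(F1)** A random point lies in only finitely many members of any uniformly $\Sigma^0_1$ sequence with summable measures. A Schnorr random point lies in only finitely many members of any computable sequence of clopen sets $F_s$ with $\lambda(F_s)\le2^{-s}$.

**(F2)** (van Lambalgen) The pair $(a,z)$ is random if and only if $a$ is random and $z$ is random relative to $a$.

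**(F3)** A sequence is difference random if and only if it is random and does not compute $\emptyset'$ (Franklin and Ng 2011). Our form of difference test is that of Bienvenu et al. (2014).

**(F4)** If $z$ is random relative to $a$ and $W$ is $\Sigma^0_1(a)$ with $\lambda(W)<1$, then some finite modification of $z$ lies outside $W$. This is Kučera's effective zero-one law (Bienvenu et al. 2012, Theorem 2), relativized to $a$.

**(F5)** (Sacks, relativized) If $x\not\ge_T\emptyset'$, then $x\oplus z\not\ge_T\emptyset'$ for almost every $z$.

**(F6)** Every computable probability space without atoms is computably isomorphic to $(2^{\mathbb N},\lambda)$ (Gács et al. 2011).

**(F7)** (Maximal Ergodic Theorem; Walters 1982, Theorem 1.16) Let $T$ be an m.p.t. and $f$ an integrable function. Then the integral of $f$ over $\{y:\sum_{k<N}f(T^ky)>0\text{ for some }N\}$ is nonnegative.
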